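\documentclass[aps,prd,nofootinbib,twocolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\mysec}[1]{\textbf{#1}}

\begin{document}

\title{Sharper bounds on new hadronic forces from pionic, kaonic and antiprotonic atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
X-ray lines of hadronic atoms test Yukawa forces with MeV-scale mediators.
Some of the most compact atoms measured have been left out of such tests, or used with a loss of sensitivity, because of electron screening, nuclear polarization and the uncertain kaon mass.
We show that in circular transitions the first two effects have a fixed sign, so that an attractive force can be bounded without knowing their size.
From published data on $\pi^-$Mg we strengthen the pion--nucleon limit of Liu, Ohayon, Shtaif and Soreq by a factor of 20 at a mediator mass of 3\,MeV and 400 at 10\,MeV.
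From $K^-$Pb we obtain a kaon--nucleon limit that, above 15\,MeV, exceeds their projection for a 1\,ppm measurement in $K^-$Ne.
We also tighten the $\bar p\,$Pb limit at least twofold and remove its blind mass.
For the $uds$-scalar, the atomic bound on the squared coupling improves by about a factor of ten or more between 2 and 30\,MeV.
Between 10 and 50\,MeV it is also stronger than the standard neutron--lead scattering limit, by up to a factor of five.
\end{abstract}

\maketitle

\mysec{Introduction}.
Comparing measured and calculated atomic spectra is a direct way to look for new physics~(NP) carried by light bosons~\cite{Safronova,Review}.
The size of the atom sets the heaviest mediator that can be seen.
Atoms that contain a negative hadron are very small, and they respond to forces that do not couple to leptons.
They have long been used to limit long-range hadronic interactions~\cite{Feinberg,Bracci}, and antiprotonic helium and molecular ions now give strong limits for keV-scale mediators~\cite{Salumbides,Germann}.

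Liu, Ohayon, Shtaif and Soreq~\cite{LOSS} carried this program to masses of $0.1$--$10\,$MeV, using x-ray lines of $\pi^-$N, $\bar p\,$Ne and $\bar p\,$Pb.
They eliminated the nuclear polarization~(NPol) in lead by combining two transitions.
To our knowledge, theirs are still the strongest hadronic-atom limits in this range.
Later work has improved the theory~\cite{Patkos} and added kaonic neon data~\cite{Manti}, but these data are not yet precise enough to compete.

Three obstacles limit the analysis of Ref.~\cite{LOSS}:
(i)~the two-transition method inflates the error and is blind at one mediator mass;
(ii)~pionic magnesium, which is three times smaller than $\pi^-$N and measured to $2.5\,$ppm, was discarded because the number of residual electrons is ambiguous;
(iii)~for kaons only a projection was given, since an independent kaon mass is needed.

The first two obstacles disappear once one notes that an upper limit needs only the \emph{sign} of an unknown correction.
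Below we fix these signs and build a one-sided limit from them.
For the third, we show that the existing $e^+e^-$ kaon mass is sufficient if the atom is heavy.
We then derive new bounds from the data in Table~\ref{tab:data} and apply them to the two benchmark models of Ref.~\cite{LOSS}.
All limits follow from published measurements and the closed formulas given here.

\begin{table*}[t]
\centering
\begin{tabular}{l c c c c c l}
\hline\hline
Atom & $n\to n-1$ & $E^{\rm LO}$\,[keV] & $2Z\alpha\mu$\,[MeV] & $Z\alpha/2A$ & $\delta$\,[ppm] & Origin\\ \hline
$\pi^-\,{}^{14}$N & $5\to4$ & 4.05 & 14.11 & $1.824\times10^{-3}$ & $3.9\pm1.7$ & \cite{Trassinelli}, as given in \cite{LOSS}\\
$\bar p\,{}^{20}$Ne & $13\to12$ & 2.44 & 130.4 & $1.824\times10^{-3}$ & $14\pm23$ & \cite{Gotta}, as given in \cite{LOSS}\\
$\bar p\,$Pb & $12\to11$ & 221 & 1117.5 & $1.444\times10^{-3}$ & $109\pm77$ & \cite{Hu,Borie}, as given in \cite{LOSS}\\
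$\bar p\,$Pb & $11\to10$ & 290 & 1117.5 & $1.444\times10^{-3}$ & $114\pm72$ & \cite{Hu,Borie}, as given in \cite{LOSS}\\ \hline
$\pi^-\,{}^{24}$Mg & $4\to3$ & 25.9 & 24.29 & $1.824\times10^{-3}$ & $-1.9\pm2.7$ & \cite{Jeckelmann94} (solution B) and \cite{Daum}\\
$K^-$Pb & $9\to8$ & 289 & 589.3 & $1.444\times10^{-3}$ & $-61\pm76$ & \cite{Cheng} and \cite{Barkov}\\
\hline\hline
\end{tabular}
\caption{Circular transitions used in this work. Here $\delta$ is the fractional excess of the measured energy over the calculated one. The calculation for $\bar p\,$Pb omits NPol. The last two lines are new to this analysis. For natural lead we take $A=207.2$.}
\label{tab:data}
\end{table*}

\mysec{Contributions of polarization, screening and new physics}.
Consider a hadron $H$ with reduced mass $\mu$ in a circular state ($l=n-1$) around a nucleus with charge $Z$ and mass number $A$.
We set $\hbar=c=1$ and treat small corrections to first order with Coulomb wave functions.
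The radial probability density is
\begin{equation}
P_n(r)=\frac{(2\kappa_n)^{2n+1}}{(2n)!}\,r^{2n}e^{-2\kappa_n r},\qquad \kappa_n=\frac{Z\alpha\mu}{n}.
\label{eq:P}
\end{equation}
The leading-order energy of the line $n\to n-1$ is $E^{\rm LO}=\frac12(Z\alpha)^2\mu\,[(n-1)^{-2}-n^{-2}]$.

The ratio $P_n/P_{n-1}\propto r^2e^{2(\kappa_{n-1}-\kappa_n)r}$ increases strictly from $0$ to $\infty$.
Hence $P_{n-1}-P_n$ changes sign exactly once, from positive to negative.
Both densities are normalized, so
\begin{equation}
W(r)\equiv\int_0^r\left[P_{n-1}(r')-P_n(r')\right]dr'
\end{equation}
vanishes at $0$ and $\infty$ and is positive in between.
Integrating by parts, a central perturbation $U(r)$ shifts the line by
\begin{equation}
\langle U\rangle_n-\langle U\rangle_{n-1}=\int_0^\infty W(r)\,U'(r)\,dr .
\label{eq:sign}
\end{equation}
Every force that points inward therefore raises the x-ray energy, and every force that points outward lowers it.
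This is the likelihood-ratio ordering familiar from statistics~\cite{Lehmann}.
We apply it to three perturbations.

For NPol we use the static approximation, as in Ref.~\cite{LOSS}.
Second-order perturbation theory about the nuclear ground state gives, outside the nucleus~\cite{Ericson},
\begin{equation}
U_{\rm NPol}(r)=-\sum_{\lambda\ge1}\frac{C_\lambda}{r^{2\lambda+2}},\qquad C_\lambda\ge0 .
\end{equation}
Each $C_\lambda$ is a sum of squared multipole matrix elements divided by positive excitation energies.
The electric polarizability of the hadron adds to $C_1$ with the same sign.
We continue $U_{\rm NPol}$ as a constant inside the nucleus, where the hadron has negligible weight.
Then $U'_{\rm NPol}\ge0$, and NPol raises the line, whatever the sizes of the dipole and higher polarizabilities.

For screening, let a static electron cloud have $Q(r)$ electrons inside radius $r$.
Gauss's law gives $U_e'=-\alpha Q/r^2$, so the line moves by
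\begin{equation}
-\alpha\int_0^\infty W(r)\,\frac{Q(r)}{r^2}\,dr\le0 .
\label{eq:screen}
\end{equation}
The shift grows in magnitude with $Q$.
A calculation that assumes too many electrons thus underestimates the line energy.

We write the new potential as
\begin{equation}
V_X(r)=-A\,\alpha_H\,Y(r),\qquad Y(r)=\frac{e^{-m_Xr}}{r}.
\end{equation}
Here $\alpha_H$ is the strength per nucleon, positive for attraction.
In the notation of Ref.~\cite{LOSS}, $|g_H^Xg_N^X|=4\pi A|\alpha_H|$.
Equation~\eqref{eq:P} gives the known result
\begin{equation}
\langle Y\rangle_n=\frac{Z\alpha\mu}{n^2}f_n,\qquad
f_n=\left(1+\frac{n\,m_X}{2Z\alpha\mu}\right)^{-2n}.
\end{equation}
The fractional shift of the line is then $xF_n$, where
\begin{equation}
x=\frac{2A\alpha_H}{Z\alpha},\qquad
F_n=\frac{n^2f_{n-1}-(n-1)^2f_n}{2n-1}.
\label{eq:F}
\end{equation}
We have $F_n=1$ at $m_X=0$.
Since $f_n\le f_{n-1}$, we also have $F_n\ge f_{n-1}>0$ at every mass.

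We will reach masses at which the nuclear size is not negligible, so we check that Eq.~\eqref{eq:F} remains conservative.
Assume that protons and neutrons couple with the same sign.
The spherically averaged source is then a positive mixture of shells.
A shell of radius $s$ produces
\begin{equation}
Y_s(r)=\frac{\sinh(m_Xr_<)\,e^{-m_Xr_>}}{m_X\,r\,s},
\end{equation}
where $r_<$ ($r_>$) is the smaller (larger) of $r$ and $s$.
Let $S=\sinh(m_Xs)/(m_Xs)\ge1$.
Then $Y_s=SY$ for $r\ge s$.
For $r<s$ we have $0\le Y_s\le SY$, because $e^t\sinh t$ is increasing.
It follows that
\begin{equation}
\langle Y_s\rangle_{n-1}-\langle Y_s\rangle_n\ge S\left[(1-w)\langle Y\rangle_{n-1}-\langle Y\rangle_n\right].
\end{equation}
Here $w$ is the fraction of $\langle Y\rangle_{n-1}$ that comes from $r<s$,
\begin{equation}
w=\frac{\gamma\big(2n-2,\,(2\kappa_{n-1}+m_X)s\big)}{\Gamma(2n-2)},
\end{equation}
with $\gamma$ the lower incomplete gamma function.
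Because $\langle Y\rangle_n\le(1-1/n)^2\langle Y\rangle_{n-1}$, the signal is at least $1-n^2w/(2n-1)$ times the point-source value.
For Mg with $s\le6\,$fm and $m_X\le30\,$MeV, $w<1.3\times10^{-3}$.
For the Pb lines with $s\le10\,$fm and $m_X\le50\,$MeV, $w<9\times10^{-4}$.
Equation~\eqref{eq:F} can therefore overstate the signal by no more than $0.5\%$.
We do not use the enhancement from $S$.

\mysec{Probing new physics}.
Suppose that lines $i$ of one atom have been measured, with fractional residuals
\begin{equation}
\delta_i=xF_i+b_i+e_i .
\label{eq:model}
\end{equation}
The $e_i$ are independent Gaussian errors of width $\sigma_i$, and $b_i$ is the error made in the calculation by omitting or misjudging a correction.
By Eqs.~\eqref{eq:sign}--\eqref{eq:screen}, we can arrange that $b_i\ge0$.
It suffices to omit NPol whenever it is unknown, and to assume the largest electron population whenever that is ambiguous.

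Now fit $x$ as if the $b_i$ were zero:
\begin{equation}
\hat x=\sigma_x^2\sum_i\frac{F_i\delta_i}{\sigma_i^2},\qquad
\sigma_x^{-2}=\sum_i\frac{F_i^2}{\sigma_i^2}.
\label{eq:est}
\end{equation}
The estimator $\hat x$ is Gaussian with width $\sigma_x$ and mean $x+\sigma_x^2\sum_iF_ib_i/\sigma_i^2$.
This mean is at least $x$, since $F_i>0$ and $b_i\ge0$.
Hence
\begin{equation}
\alpha_H<\frac{Z\alpha}{2A}\left[\max(\hat x,0)+2\sigma_x\right]
\label{eq:limit}
\end{equation}
holds with at least $97.7\%$ confidence for \emph{all} values of the $b_i$.
Taking the maximum ensures that a downward fluctuation never tightens the limit.
As $\sigma_x$ is always finite, there is no blind mass.

For comparison, the two-transition method~(2T) of Ref.~\cite{LOSS} takes $b_i$ proportional to the dipole shift $p_i$ and solves for both unknowns.
Define the vectors $u_i=F_i/\sigma_i$ and $v_i=p_i/\sigma_i$, and let $\theta$ be the angle between them.
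Inverting the $2\times2$ normal matrix gives
\begin{equation}
\sigma_{\rm 2T}^2=\frac{|v|^2}{|u|^2|v|^2-(u\cdot v)^2}=\frac{\sigma_x^2}{\sin^2\theta}.
\end{equation}
Thus 2T always has the larger variance, and it is blind at $\theta=0$.
The cost of Eq.~\eqref{eq:limit} is instead an upward bias of the size of $b_i$.
It is the better choice when $b_i\lesssim\sigma_i$, as in the present $\bar p\,$Pb data.
The 2T method remains preferable at ppm accuracy, away from its blind mass.

Mesonic lines are usually reported as a meson mass $m_{\rm at}$, chosen so that theory reproduces the measured energy.
For our lines $\partial\ln E/\partial\ln m=1$ to within $1\%$.
As in Ref.~\cite{LOSS}, we therefore use
\begin{equation}
\delta=(m_{\rm at}-m_{\rm kin})/m_{\rm kin},
\label{eq:mass}
\end{equation}
where $m_{\rm kin}$ is a kinematic determination that involves no atomic binding.
This assumes equal masses for particle and antiparticle.
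We take each $m_{\rm at}$ with the corrections and errors assigned to it in the literature.

\begin{table*}[t]
\centering
\begin{tabular}{l c c c c c c c}
\hline\hline
$m_X$\,[MeV] & 0.1 & 1 & 3 & 10 & 20 & 30 & 50\\ \hline
$F_5$, $\pi^-$N & 0.966 & 0.292 & 0.0189 & 5.89[5] & -- & -- & --\\
$F_4$, $\pi^-$Mg & 0.995 & 0.757 & 0.293 & 0.0178 & 1.30[3] & 2.10[4] & --\\
$F_9$, $K^-$Pb & 1.000 & 0.974 & 0.835 & 0.330 & 0.0710 & 0.0159 & 1.06[3]\\
$F_{11}$, $\bar p\,$Pb & 1.000 & 0.983 & 0.882 & 0.434 & 0.1227 & 0.0335 & 2.82[3]\\
$F_{12}$, $\bar p\,$Pb & 1.000 & 0.976 & 0.842 & 0.339 & 0.0708 & 0.0146 & 7.64[4]\\ \hline
$\alpha_\pi$, $\pi^-$N \cite{LOSS} & 1.4[8] & 4.6[8] & 7.0[7] & 2.3[4] & -- & -- & --\\
$\alpha_\pi$, $\pi^-$Mg, this work & 9.9[9] & 1.3[8] & 3.4[8] & 5.5[7] & 7.6[6] & 4.7[5] & --\\ \hline
$\alpha_K$, $K^-$Pb, this work & 2.2[7] & 2.2[7] & 2.6[7] & 6.6[7] & 3.1[6] & 1.4[5] & 2.1[4]\\ \hline
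$\alpha_{\bar p}$, $\bar p\,$Ne \cite{LOSS} & 1.1[7] & 3.3[7] & 8.4[6] & -- & -- & -- & --\\
$\alpha_{\bar p}$, $\bar p\,$Pb, 2T \cite{LOSS} & 7.2[7] & 7.4[7] & 9.0[7] & 3.3[6] & 1.4[4] & 6.2[5] & 3.1[4]\\
$\alpha_{\bar p}$, $\bar p\,$Pb, this work & 3.1[7] & 3.2[7] & 3.6[7] & 8.0[7] & 3.0[6] & 1.15[5] & 1.4[4]\\
\hline\hline
\end{tabular}
\caption{Response functions and upper limits on an attractive force, with $a[k]\equiv a\times10^{-k}$. Rows attributed to Ref.~\cite{LOSS} are recomputed from its data and method with the prescription of Eq.~\eqref{eq:limit}, so that all rows have the same confidence level.}
\label{tab:limits}
\end{table*}

\mysec{Current data and bounds}.
Table~\ref{tab:limits} collects the results.
In the formulas below, $m_X$ is in MeV.

We start with the $4f\to3d$ line of $\pi^-\,{}^{24}$Mg, measured with a crystal spectrometer on a solid target~\cite{Jeckelmann86}.
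The line has components with different numbers of K-shell electrons, and the data admit two assignments~\cite{Jeckelmann94,Trassinelli}:
\begin{align}
\text{A (one K electron):}&\quad 139.56782(37)\,{\rm MeV},\nonumber\\
\text{B (two K electrons):}&\quad 139.56995(35)\,{\rm MeV}.\nonumber
\end{align}
The two differ by $15.3\,$ppm, in the direction required by Eq.~\eqref{eq:screen}.
Solution B fills the K shell, so no assignment gives a larger mass.
If we use B, then $b=0$ when B is correct and $b>0$ otherwise.
We do not need to know which is the case.

Pion decay at rest gives $m_{\rm kin}=139.57021(14)\,$MeV~\cite{Daum}.
Hence $\delta=-1.9\pm2.7\,$ppm, the limit on the signal is $5.4\,$ppm, and
\begin{equation}
\alpha_\pi<\frac{7\times(9.9\times10^{-9})}{16\,(1+m_X/8.097)^{-6}-9\,(1+m_X/6.073)^{-8}} .
\label{eq:pi}
\end{equation}
This is stronger than the $\pi^-$N limit at every mass.
The gain is $1.4$ for a light mediator, $3.5$ at $1\,$MeV, $21$ at $3\,$MeV and $410$ at $10\,$MeV.
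Both nuclei have $Z=A/2$, so these factors do not depend on the ratio of proton and neutron couplings.
If central values are ignored and only the $2\sigma$ sensitivities are compared, Mg overtakes N at $0.6\,$MeV and is $190$ times better at $10\,$MeV.

Two estimates show how stable Eq.~\eqref{eq:pi} is; neither enters the limit.
First, an $s$ electron in shell $\nu$ has a hydrogenic density at the nucleus proportional to $\nu^{-3}$.
Two extra, unscreened $2s$ electrons would thus add about $2\times15.3/8=3.8\,$ppm to $\delta$ and weaken the limit by $36\%$.

Second, the strong shift is small.
A $p$-wave optical potential shifts a circular level in proportion to $(2\kappa_n)^{2n+1}l(2l+1)\langle r^{2l-2}\rangle_N/(2n)!$, where the average is over the nucleus.
With $\langle r^2\rangle_N\approx9\,{\rm fm}^2$, the ratio of the $3d$ and $2p$ shifts is about $2\times10^{-4}$.
The measured $2p$ shift of about $0.13\,$keV~\cite{Chambrier} then implies a correction near $1\,$ppm in our line.
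For the Yukawa shift the same ratio is $4f_3/(9f_2)$, which is at least $5.9\times10^{-3}$ for $m_X\le30\,$MeV.
An optical potential tuned to $2p$ data therefore absorbs at most about $4\%$ of the signal.
We do not use this line above $30\,$MeV.

We turn to kaons.
The process $e^+e^-\to K^+K^-$ gives $m_{\rm kin}=493.670(29)\,$MeV~\cite{Barkov}.
The $9\to8$ line of $K^-$Pb has been measured twice, and the Particle Data Group lists the masses from this line alone~\cite{PDG}:
\begin{align}
\text{Cheng \emph{et al.}~\cite{Cheng}:}&\quad 493.640(22)(8)\,{\rm MeV},\nonumber\\
\text{Gall \emph{et al.}~\cite{Gall}:}&\quad 493.631(7)\,{\rm MeV}.\nonumber
\end{align}
The second value is in long-standing conflict with the $K^-$C result, $493.696(7)\,$MeV~\cite{Denisov}.
We therefore use the first, less precise one.
It gives $\delta=-61\pm76\,$ppm, a limit of $151\,$ppm on the signal, and
\begin{equation}
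\alpha_K<\frac{17\times(2.2\times10^{-7})}{81\,(1+m_X/73.66)^{-16}-64\,(1+m_X/65.48)^{-18}} .
\label{eq:K}
\end{equation}

The conflict has little effect on this result, because the error on $m_{\rm kin}$ is large.
The value of Gall \emph{et al.} would give $121\,$ppm instead of $151\,$ppm.
Moving our central value all the way up to the $K^-$C mass, with the error unchanged, would give $204\,$ppm.
The strong interaction is unimportant at this level.
For a Fermi profile of radius $6.65\,$fm and diffuseness $0.55\,$fm, the overlap of the $n=8$ state with the nucleus is about $10^{-8}$.
A potential of depth $100\,$MeV then shifts the line by roughly $4\,$ppm.

The small size of $K^-$Pb makes up for the modest accuracy.
The recent $7\to6$ line of $K^-$Ne, $9450.23(37)(150)\,$eV~\cite{Manti}, is predicted at $9450.306\,$eV for $m_K=493.677\,$MeV~\cite{Patkos}.
Referred to $m_{\rm kin}$, it gives $\delta=6\pm174\,$ppm and $\alpha_K<6.5\times10^{-7}/F_7$.
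This is three times weaker than Eq.~\eqref{eq:K} for a light mediator, and over 400 times weaker at $10\,$MeV.
The $1\,$ppm measurement of the $K^-$Ne $6\to5$ line projected in Ref.~\cite{LOSS} would reach $1.7\times10^{-6}$ at $15\,$MeV and $8\times10^{-6}$ at $20\,$MeV.
Equation~\eqref{eq:K} already gives $1.4\times10^{-6}$ and $3.1\times10^{-6}$.

Equations~\eqref{eq:pi} and~\eqref{eq:K} have counterparts for a repulsive force.
For Mg one must now use solution A, assuming that either A or B is correct.
This gives $\delta=-17.1\pm2.8\,$ppm, and the limit on $|\alpha_\pi|$ is $4.2$ times Eq.~\eqref{eq:pi}.
It still improves on $\pi^-$N above $2\,$MeV.
For $K^-$Pb, with the published corrections, the limit on $|\alpha_K|$ is $1.4$ times Eq.~\eqref{eq:K}.

Finally, we reanalyze the two $\bar p\,$Pb lines.
Their calculated energies omit NPol~\cite{Borie,LOSS}, so $b_i\ge0$.
As in Ref.~\cite{LOSS}, we treat the errors as uncorrelated.
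For a light mediator, Eq.~\eqref{eq:est} gives $\hat x=112\pm53\,$ppm.

To evaluate 2T, note that the dipole shift of level $n$ scales as $(2n-4)!/[n^4(2n)!]$~\cite{LOSS}.
The fractional shifts of the two lines are then in the ratio $\varrho=p_{11}/p_{12}=1.791$, and
\begin{equation}
\hat x_{\rm 2T}=\frac{\varrho\,\delta_{12}-\delta_{11}}{\varrho F_{12}-F_{11}}=\frac{(81\pm156)\,{\rm ppm}}{\varrho F_{12}-F_{11}} .
\end{equation}
This equals $103\pm197\,$ppm for a light mediator, and the denominator vanishes at $m_X\approx21\,$MeV.
Our limit is stronger by a factor of $2.3$ at low mass and $4.1$ at $10\,$MeV, and it is smooth through $21\,$MeV.
If the errors were correlated, the $11\to10$ line alone would give a limit at most $20\%$ weaker than ours.
Below $1\,$MeV the $\bar p\,$Ne limit of Ref.~\cite{LOSS} remains the better one.

\begin{table*}[t]
\centering
\begin{tabular}{l c c c c c c c}
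\hline\hline
$m_\phi$\,[MeV] & 0.1 & 1 & 3 & 10 & 20 & 30 & 50\\ \hline
Best limit from the data and method of \cite{LOSS} & 0.0052 & 0.0095 & 0.037 & 0.071 & 0.46 & 0.31 & 0.69\\
This work & 0.0044 & 0.0051 & 0.0082 & 0.019 & 0.041 & 0.088 & 0.34\\
Leading atom & $\pi^-$Mg & $\pi^-$Mg & $\pi^-$Mg & $K^-$Pb & $K^-$Pb & $K^-$Pb & $K^-$Pb\\
Gain in $f_\phi^{-2}$ & 1.4 & 3.5 & 21 & 13 & 120 & 12 & 4.1\\ \hline
Neutron--lead scattering, Eq.~\eqref{eq:nPb} & -- & -- & 0.0020 & 0.023 & 0.091 & 0.20 & 0.57\\
\hline\hline
\end{tabular}
\caption{Upper limits on $1/f_\phi$ in GeV$^{-1}$ for the $uds$-scalar. Neutron data are also stronger than the atomic limits at the two lowest masses, where Eq.~\eqref{eq:nPb} is not accurate.}
\label{tab:uds}
\end{table*}

\mysec{Application to benchmark models}.
The $uds$-scalar~\cite{DKSZ} has the interaction
\begin{equation}
\mathcal L=\frac{\phi}{f_\phi}\sum_{q=u,d,s}m_q\,\bar qq .
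\end{equation}
The sign of its force matters here, so we derive it.
A constant $\phi$ multiplies all three quark masses by $1-\phi/f_\phi$.
It therefore changes each hadron mass by $-\sigma_H\phi/f_\phi$, where $\sigma_H=\sum_qm_q\,\partial m_H/\partial m_q$.

At leading chiral order the squared meson masses are linear in $m_q$, so $\sigma_\pi=m_\pi/2$ and $\sigma_K=m_K/2$.
The matrix elements adopted in Ref.~\cite{LOSS} give $\sigma_p=90\,$MeV and $\sigma_n=92\,$MeV, and we use $\sigma_N=91\,$MeV for nucleons and antiprotons.
All of these are positive, so the force is attractive in every atom:
\begin{equation}
\alpha_H=\frac{\sigma_H\,\sigma_N}{4\pi f_\phi^2}>0 .
\end{equation}
This relative sign agrees with Ref.~\cite{Review}.
Reference~\cite{LOSS} lists the meson couplings with the opposite sign and the same magnitude.
Numerically, $1/f_\phi=(44.5,\,23.7,\,39.0)\sqrt{\alpha_H}\;{\rm GeV}^{-1}$ for $H=(\pi,K,\bar p)$.

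Table~\ref{tab:uds} shows the resulting bounds.
Magnesium leads below about $5\,$MeV and kaonic lead above, where it benefits from $\sigma_K\approx2.7\,\sigma_N$.
The gain in $f_\phi^{-2}$ is $9.5$ at $2\,$MeV, and it is about ten or more from there to $30\,$MeV.

In both benchmarks the mediator also couples to neutrons, so the atomic limits must be compared with keV neutron scattering on lead~\cite{Barbieri,Leeb}.
That constraint extends to heavier mediators than the neutron limits cited in Ref.~\cite{LOSS}.
Its standard form, for equal proton and neutron couplings, is~\cite{Barbieri,Barger,Tulin}
\begin{equation}
\frac{g_n^2}{4\pi}\lesssim3.4\times10^{-11}\left(\frac{m_X}{\rm MeV}\right)^4 .
\label{eq:nPb}
\end{equation}
For the $uds$-scalar it is stronger than the atomic limits of Ref.~\cite{LOSS} at every mass where Table~\ref{tab:uds} lists both.
It is also stronger than ours below about $9\,$MeV.
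Above that mass $K^-$Pb takes over.
Its limit on $f_\phi^{-2}$ is better by factors of $1.4$, $4.8$, $5.4$ and $2.8$ at $10$, $20$, $30$ and $50\,$MeV.

These force limits do not depend on how $\phi$ decays.
The approximate bound from rare kaon decays quoted in Ref.~\cite{LOSS}, $1/f_\phi\lesssim0.8\,{\rm GeV}^{-1}$, is weaker than all entries of Table~\ref{tab:uds}.
It rests on an estimate of higher chiral orders that we have not re-examined.
Supernova limits apply to much smaller couplings~\cite{Hardy}.

The second benchmark is a gauge boson of baryon number with coupling $g_B$.
It does not affect mesonic atoms.
An antiproton and a nucleus carry opposite charges under it, so the force is again attractive, with $\alpha_{\bar p}=g_B^2/4\pi$.
Table~\ref{tab:limits} gives $g_B<2.1\times10^{-3}$, $3.2\times10^{-3}$ and $6.2\times10^{-3}$ at $3$, $10$ and $20\,$MeV.
The 2T values are $3.4\times10^{-3}$, $6.4\times10^{-3}$ and $4\times10^{-2}$.
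For this model we claim an improvement only over the earlier atomic limit.
Equation~\eqref{eq:nPb} is stronger below about $14\,$MeV, and searches for $\pi^0\to\gamma+{\rm invisible}$ can be stronger above.

\mysec{Conclusions}.
In a circular transition, static polarization can only raise the x-ray energy and electron screening can only lower it.
These signs suffice to bound an attractive force with no input on nuclear polarizabilities and no choice between the K-shell assignments of pionic magnesium.
With published data, the pion--nucleon limit improves by up to a factor of 400 within the mass range of Ref.~\cite{LOSS}.
The $\bar p\,$Pb limit tightens and loses its blind mass, and kaonic lead supplies a kaon--nucleon limit up to $50\,$MeV.
For the $uds$-scalar, kaonic lead is more sensitive than the standard neutron-scattering limit from $10$ to $50\,$MeV.

The new limits rely on the error budgets of experiments that are several decades old.
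The planned remeasurement of $K^-$Pb~\cite{Bosnar}, together with a better independent kaon mass, would test Eq.~\eqref{eq:K} and strengthen it.

\end{document}
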